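\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\usepackage[colorlinks]{hyperref}

\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ch}{\operatorname{Ch}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem*{ThmTypes}{Theorem~\ref{thm:types}}
\newtheorem*{ThmStable}{Theorem~\ref{thm:stable}}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\begin{document}

\title[Finitary bifibrant model categories]{Finitary model categories
  in which every object is fibrant and cofibrant}
\author{Claude}
\date{Autonomous unpublished manuscript}

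\begin{abstract}
  We show that a \emph{finitary} model category in which every object
  is both fibrant and cofibrant cannot present spaces, spectra or
  bicategories, and that homotopy $n$-types have a model of this kind
  precisely when $n \leqslant 1$. The obstruction is a form of
  Fitting's lemma, which we prove without assuming any additive,
  enriched or monoidal structure.
\end{abstract}
\maketitle

\section{Introduction}

Call a model category \emph{bifibrant} if each of its objects is both
fibrant and cofibrant. In such a model category nothing ever needs to
be resolved: every weak equivalence is a homotopy equivalence, and
every map in the homotopy category is represented by an actual map.
Small categories, groupoids, chain complexes over a field and modules
over a quasi-Frobenius ring all carry bifibrant model structures. These
examples are moreover \emph{finitary}: the underlying category is
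locally finitely presentable, and the cofibrations are generated by
maps between finitely presentable objects.

The known finitary models of richer homotopy theories achieve only half
as much. All simplicial sets are cofibrant, and all of Nikolaus's
algebraic Kan complexes~\cite{Nikolaus} are fibrant. All $2$-categories
are fibrant in Lack's model structure~\cite{Lack}, and all objects are
cofibrant in the Quillen equivalent one recently constructed by
Campbell~\cite{Campbell26}. One would like to know whether a better
choice of model could give both halves at once. In this paper we show
that it cannot, and find the exact dimension in which this first
happens:

\begin{ThmTypes}
  For $0 \leqslant n \leqslant \infty$, the homotopy theory of
  $n$-types is presented by a finitary bifibrant model category if and
  only if $n \leqslant 1$. The same is true of weak $n$-categories for
  finite $n$. There is no finitary bifibrant model of pointed spaces, or
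  of $(\infty,r)$-categories for any finite $r$.
\end{ThmTypes}

Here, the case $n = \infty$ is that of spaces. For stable homotopy
theories, we obtain a restriction on the compact objects:

\begin{ThmStable}
  Let $\C$ be a compactly generated stable $\infty$-category with a
  finitary bifibrant model. For each endomorphism $f$ of a compact
  object $S$ in $\Ho\C$, there are $n \geqslant 0$ and $y \in \End(S)$
  with $f^n = f^{n+1}y$. In particular, there is no finitary bifibrant
  model of spectra, or of the derived category of a commutative ring of
  positive Krull dimension.
\end{ThmStable}

Earlier work on the question has been concerned with the two halves
separately. Up to Quillen equivalence, one may make all objects of a
combinatorial model category cofibrant~\cite{Dugger,ChingRiehl}, or
make them all fibrant~\cite{Nikolaus,BourkeHenry}; but each
construction may undo the other. Str{\o}m's model
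structure~\cite{Strom} is bifibrant, but its weak equivalences are not
the weak homotopy equivalences. The closest precedent that we know for
our results lies in ring theory. By the theorem of Faith and
Walker~\cite{FaithWalker}, a ring whose injective modules are all
projective is quasi-Frobenius, and so artinian. Thus the stable model
structure on modules is only available when finitely presented modules
satisfy Fitting's lemma. We show that a trace of this phenomenon
survives in the absence of any additive structure, with the weakly
contractible objects in the role of the projective--injective modules.

The argument runs as follows. We first prove that a map from a finitely
presentable object to a contractible one is fixed by an endomorphism
which factors through a finitely presentable object. In module theory
this is the strict Mittag-Leffler condition of Raynaud and
Gruson~\cite{RaynaudGruson}. Applying it to colimits of sequences, as
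in Bass's characterisation of perfect rings~\cite{Bass}, gives a
descending chain condition; applying it to reduced powers gives an
ascending one. Together these allow us to construct analogues of
injective hulls, using minimal left ideals in a monoid of
endomorphisms. From hulls we deduce Fitting's lemma for contractible
objects, in the form: the colimit of the iterates of an endomorphism of
a finitely presentable contractible object is again finitely
presentable.

At first sight this has no homotopical content, since everything in it
is contractible. However, a suspension is obtained by gluing two
contractible cones. So the telescope of a suspended endomorphism is a
\emph{quotient} of a finitely presentable object, and the chain
conditions make the quotient map acyclic from some finite stage on.
This is Theorem~\ref{thm:main}, from which both results above follow.
For spaces, it would force the group $\Z[1/2]$ to be cyclic.

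We should be clear about the scope of these results. They say nothing
about combinatorial model categories which are not finitary, and we do
not determine here which homotopy theories have bifibrant models of
that more general kind. The restriction is not an artefact of the
proof: the derived category of $\Z$, which is excluded by
Theorem~\ref{thm:stable}, does have a combinatorial bifibrant model
(Example~\ref{ex:divisible}).

The paper is arranged as follows. Section~\ref{sec:background} collects
what we need about finitary model categories. In
Section~\ref{sec:contractible} we prove the Mittag-Leffler property of
contractible objects, and in Section~\ref{sec:hulls} we construct hulls
and prove Fitting's lemma. Section~\ref{sec:telescopes} turns this into
a statement about the homotopy theory, and
Section~\ref{sec:obstructions} derives the two theorems above. Finally,
Section~\ref{sec:examples} gives examples which show the roles of our
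hypotheses.

\section{Model-categorical background}
\label{sec:background}

All model categories are complete and cocomplete. The \emph{homotopy
  theory} of a model category $\M$ is the $\infty$-category $\C$
obtained by inverting its weak equivalences; we also say that $\M$
\emph{presents}, or is a \emph{model} of, $\C$. We use the same names
for objects and maps of $\M$ and for their images in $\C$, and write
$0$ and $1$ for initial and terminal objects. The words \emph{finitely
  presentable} always refer to the ordinary category
$\M$~\cite{AdamekRosicky}, while \emph{compact} and \emph{compactly
  generated} refer to $\C$~\cite[\S\S5.3.4, 5.5.7]{Lurie}.

\begin{Defn}
  A model category is \emph{bifibrant} if all of its objects are
  fibrant and cofibrant. It is \emph{finitary} if it is combinatorial,
  its underlying category is locally finitely presentable, and its
  cofibrations are generated by a set $I$ of maps between finitely
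  presentable objects.
\end{Defn}

Note that we ask for no finiteness of the generating acyclic
cofibrations. We will use the following standard facts about a
bifibrant $\M$. Every map of $\Ho\C$ comes from a map of $\M$, and two
maps of $\M$ agree in $\Ho\C$ just when they are homotopic. Pushouts
along cofibrations in $\M$ are pushouts in $\C$. Lastly, cofibrations
have the \emph{homotopy extension property}: if $j$ is a cofibration
and $tj$ is homotopic to $u$, then $t'j = u$ for some $t'$.

\begin{Prop}
  \label{prop:filtered}
  Let $\M$ be a finitary model category with homotopy theory $\C$.
  \begin{enumerate}[(i)]
  \item The weak equivalences of $\M$ are closed under filtered
    colimits.
  \item Each diagram in $\C$ indexed by a small category is equivalent
    to the image of a diagram in $\M$.
  \item The functor $\M \to \C$ preserves filtered colimits.
  \end{enumerate}
\end{Prop}
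\begin{proof}
  (i) is~\cite[Proposition~4.1]{RaptisRosicky}, which
  refines~\cite[Proposition~7.3]{Dugger}. For a small category $J$,
  inverting the pointwise weak equivalences in $\M^J$ yields
  $\mathrm{Fun}(J,\C)$ by~\cite[Theorem~7.9.8]{Cisinski}; this gives
  (ii). If $J$ is filtered, then by (i) both the colimit functor
  $\M^J \to \M$ and its right adjoint preserve weak equivalences. So the
  adjunction descends to one between $\mathrm{Fun}(J,\C)$ and $\C$,
  which gives (iii).
\end{proof}

The next result is a simple case of the theory of~\cite{MRV}; we
include the proof.

\begin{Prop}
  \label{prop:cell}
  Let $W$ be an $I$-cell complex in a finitary model category. Each map
  from a finitely presentable object $K$ to $W$ factors through a
  cofibration $P \to W$ with $P$ finitely presentable.
\end{Prop}
\begin{proof}
  Write $W$ as the last term of a continuous chain
  $0 = W_0 \to W_1 \to \cdots$ in which each step is a pushout of a
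  single map of $I$. We prove the claim for each $W_\alpha$ by
  induction. It is clear for $W_0$, and at a limit ordinal the map from
  $K$ factors through an earlier term. Suppose then that
  $W_{\alpha+1} = W_\alpha +_A B$ with $A \to B$ in $I$. Since $A$ is
  finitely presentable, $W_\alpha$ is a filtered colimit of finitely
  presentable objects $L_i$ under $A$. So $W_{\alpha+1}$ is the filtered
  colimit of the $L_i +_A B$, and the map from $K$ factors through one
  of these. By induction, $L_i \to W_\alpha$ factors through a
  cofibration $P \to W_\alpha$ with $P$ finitely presentable. The map
  from $K$ now factors through $P +_A B \to W_{\alpha+1}$. This has
  finitely presentable domain, and is a cofibration because it is a
  pushout of $P \to W_\alpha$.
\end{proof}

From here to the end of Section~\ref{sec:telescopes}, \emph{we fix a
  finitary bifibrant model category $\M$ whose homotopy theory $\C$ is
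  compactly generated and has compact terminal object}.

\begin{Prop}
  \label{prop:compact}
  Each finitely presentable object of $\M$ is compact in $\C$.
  Conversely, each compact object of $\C$ is a retract in $\Ho\C$ of a
  finitely presentable object of~$\M$.
\end{Prop}
\begin{proof}
  Let $P$ be finitely presentable. In $\C$, it is the colimit of a
  diagram of compact objects indexed by a directed poset. By
  Proposition~\ref{prop:filtered}, we may take this to be a diagram
  $(X_i)$ in $\M$, whose colimit $X$ in $\M$ is then equivalent to $P$.
  The equivalence is represented by a map $P \to X$ of $\M$, which
  factors through some $X_i$. So $P$ is a retract of $X_i$ in $\Ho\C$,
  and hence compact. Conversely, any object $S$ is a filtered colimit
  of finitely presentable objects in $\M$, and so also in $\C$. If $S$
  is compact, then its identity factors through one of them in $\Ho\C$.
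\end{proof}

\section{Contractible objects}
\label{sec:contractible}

\begin{Defn}
  An object $X \in \M$ is \emph{contractible} if $X \to 1$ is a weak
  equivalence. A map of $\M$ is \emph{finite} if it factors through a
  finitely presentable object.
\end{Defn}

Since all objects are fibrant, $X$ is contractible just when maps into
$X$ extend along all cofibrations. So contractible objects are closed
under products and retracts; by Proposition~\ref{prop:filtered}(i),
they are also closed under filtered colimits. Each object $A$ admits a
cofibration to a contractible object, obtained by factorising
$A \to 1$.

\begin{Prop}
  \label{prop:ML}
  If $x \colon K \to X$ is a map from a finitely presentable object to
  a contractible one, then there is a finite endomorphism $e$ of $X$
  with $ex = x$.
\end{Prop}
\begin{proof}
  Choose an acyclic fibration $q \colon W \to X$ with $W$ an $I$-cell
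  complex. Then $W$ is contractible, and $q$ has a section $s$ since
  $X$ is cofibrant. By Proposition~\ref{prop:cell}, we have $sx = jx'$
  for a cofibration $j \colon P \to W$ with $P$ finitely presentable.
  Write $W$ as a filtered colimit of finitely presentable objects under
  $P$, say
  \[
    P \xrightarrow{\ u_i\ } P_i \xrightarrow{\ \iota_i\ } W,
    \qquad \iota_i u_i = j.
  \]
  This is also a colimit in $\C$, where $W$ is terminal and so compact.
  Thus there is a map $t \colon W \to P_i$ for some $i$. The maps $tj$
  and $u_i$ become equal in $\Ho\C$ on composing with $\iota_i$, again
  because $W$ is terminal there. As $P$ is compact by
  Proposition~\ref{prop:compact}, we may suppose, after increasing $i$,
  that $tj$ and $u_i$ are homotopic. By the homotopy extension
  property, there is now $t' \colon W \to P_i$ with $t'j = u_i$. The
  endomorphism $e = q\iota_i t's$ is finite, and
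  \[
    ex = q\iota_i t'jx' = q \iota_i u_i x' = qjx' = qsx = x. \qedhere
  \]
\end{proof}

We will mostly use this through the following consequence.

\begin{Prop}
  \label{prop:chain}
  Let $X_0 \to X_1 \to \cdots$ be a sequence of contractible objects
  with colimit $X_\infty$. Let $x_0 \colon K \to X_0$ have finitely
  presentable domain, and write $x_n \colon K \to X_n$ for the induced
  maps, where $n \leqslant \infty$. Then there is a finite $n$ such that
  $x_n$ factors through $x_\infty$, and hence through $x_m$ for every
  $m$.
\end{Prop}
\begin{proof}
  Since $X_\infty$ is contractible, Proposition~\ref{prop:ML} gives
  maps $a \colon X_\infty \to N$ and $b \colon N \to X_\infty$, with
  $N$ finitely presentable, such that $bax_\infty = x_\infty$. The map
  $b$ lifts to some $b' \colon N \to X_k$. Now $b'ax_\infty$ and $x_k$
  are maps $K \to X_k$ which become equal in $X_\infty$, and so already
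  in some $X_n$. Thus $x_n$ factors through $x_\infty$.
\end{proof}

\begin{Lemma}
  \label{lem:hopf}
  If $H$ is finitely presentable and contractible, then every
  epimorphism $\psi \colon H \to H$ is invertible.
\end{Lemma}
\begin{proof}
  Apply Proposition~\ref{prop:chain} to the sequence of iterates of
  $\psi$, with $x_0 = 1_H$. This gives $\psi^n = u\psi^{n+1}$ for some
  $n$ and $u$. Since $\psi^n$ is epimorphic, $u\psi = 1$; and an
  epimorphism with a retraction is invertible.
\end{proof}

\section{Hulls and Fitting's lemma}
\label{sec:hulls}

We now improve the endomorphism of Proposition~\ref{prop:ML} to an
idempotent which is as small as possible.

\begin{Defn}
  Let $x \colon K \to X$ be a map from a finitely presentable object to
  a contractible one. A \emph{hull} of $x$ is a finitely presentable
  object $H$ together with maps $r \colon X \to H$ and
  $s \colon H \to X$ such that:
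  \begin{enumerate}[(i)]
  \item $rs = 1_H$ and $srx = x$;
  \item every $\varphi \colon H \to H$ with $\varphi rx = rx$ is
    invertible.
  \end{enumerate}
\end{Defn}

Note that $H$ is contractible, being a retract of $X$.

\begin{Prop}
  \label{prop:hull}
  Every map $x \colon K \to X$ from a finitely presentable object to a
  contractible one has a hull.
\end{Prop}

For the proof, let $E$ be the monoid of endomorphisms $e$ of $X$ with
$ex = x$. We begin with two lemmas about $E$.

\begin{Lemma}
  \label{lem:minimal}
  There is a finite $e \in E$ such that the left ideal $L = Ee$ is
  minimal, in the sense that $Ew = L$ for all $w \in L$.
\end{Lemma}
\begin{proof}
  By Proposition~\ref{prop:ML}, $E$ contains a finite element
  $f_0 = b_0a_0$, where $b_0$ has finitely presentable domain. All
  elements of $Ef_0$ are finite. So it suffices to show that each
  descending chain $Ef_0 \supseteq Ef_1 \supseteq \cdots$ stabilises.
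  Write $f_n = e_nf_{n-1}$ with $e_n \in E$, and apply
  Proposition~\ref{prop:chain} to the sequence
  \[
    X \xrightarrow{\ e_1\ } X \xrightarrow{\ e_2\ } X \longrightarrow
    \cdots
  \]
  with $x_0 = b_0$. We obtain $n$ such that, for each $m \geqslant n$,
  some $u \colon X \to X$ satisfies
  $ue_m \cdots e_1b_0 = e_n \cdots e_1b_0$, and hence $uf_m = f_n$. As
  $ux = uf_mx = f_nx = x$, we have $u \in E$. Thus $Ef_m = Ef_n$.
\end{proof}

\begin{Lemma}
  \label{lem:idempotent}
  The left ideal $L = Ee$ of Lemma~\ref{lem:minimal} contains an
  idempotent.
\end{Lemma}
\begin{proof}
  We define elements $w_n \in L$, starting from $w_0 = e$. Given $w_n$,
  minimality yields $g \in E$ with $w_n = gw_nw_n$, and we put
  $w_{n+1} = gw_n$. Then $w_{n+1}w_n = w_n$, and it follows by
  induction on $m$ that
  \begin{equation}
    \label{eq:absorb}
    w_mw_n = w_n \qquad \text{whenever } m > n.
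  \end{equation}
  Write $e = ba$ with $a \colon X \to N$ and $N$ finitely presentable.
  Since $w_m \in Ee$, we have $w_m = v_ma$ for some
  $v_m \colon N \to X$.

  Consider the contractible objects $X_n = \prod_{m \geqslant n} X$,
  made into a sequence by the projections. Let
  $y_0 \colon N + N \to X_0$ be the map whose $m$th component is
  $(b, ev_m)$, and let $y_n \colon N + N \to X_n$ be the induced maps.
  By Proposition~\ref{prop:chain}, there is an $n$ such that $y_n$
  factors through $y_{n+1}$. Let $\alpha, \beta \colon X \to N + N$ be
  the composites of $aw_n \colon X \to N$ with the two coproduct
  injections. The $m$th components of $y_0\alpha$ and $y_0\beta$ are
  \[
    baw_n = ew_n \qquad \text{and} \qquad ev_maw_n = ew_mw_n.
  \]
  By~\eqref{eq:absorb} these agree for $m > n$, so that
  $y_{n+1}\alpha = y_{n+1}\beta$. Hence also $y_n\alpha = y_n\beta$,
  and taking the component $m = n$ gives $ew_n = ew_nw_n$. Finally,
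  $ew_n \in L$, so by minimality $w_n = hew_n$ for some $h \in E$.
  Therefore $w_nw_n = hew_nw_n = hew_n = w_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hull}]
  Take an idempotent $w \in L$, and split it as $w = sr$ with
  $rs = 1_H$. Since $w$ is finite and $1_H = rws$, the object $H$ is a
  retract of a finitely presentable one, and so is finitely
  presentable. Also $srx = x$ since $w \in E$. Now suppose that
  $\varphi rx = rx$. Then $s\varphi r$ lies in $E$, and so in $L$,
  because it equals $(s\varphi r)w$. By minimality, $w = hs\varphi r$
  for some $h \in E$, whence $1_H = rws = (rhs)\varphi$. Thus $rhs$ is
  a split epimorphism, and so invertible by Lemma~\ref{lem:hopf}. It
  follows that $\varphi$ is invertible.
\end{proof}

Our first use of hulls is to supply finitely presentable cones.

\begin{Lemma}
  \label{lem:cone}
  Each finitely presentable $A$ admits a cofibration $j \colon A \to D$
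  with $D$ finitely presentable and contractible.
\end{Lemma}
\begin{proof}
  Take a cofibration $i \colon A \to X$ with $X$ contractible, and a
  hull $(D,r,s)$ of $i$. Then $j = ri$ is a retract of $i$, and so a
  cofibration.
\end{proof}

The second is the promised form of Fitting's lemma. For an endomorphism
$p$ of a module of finite length, the colimit below is the summand on
which $p$ is invertible.

\begin{Prop}
  \label{prop:fitting}
  Let $p$ be an endomorphism of a finitely presentable contractible
  object $Z$. The colimit $Z_\infty$ of
  $Z \xrightarrow{p} Z \xrightarrow{p} \cdots$ is finitely presentable.
\end{Prop}
\begin{proof}
  Let $x_k \colon Z \to Z_\infty$ be the coprojections, so that
  $x_{k+1}p = x_k$. The equations $\sigma x_k = x_{k+1}$ and
  $\tau x_k = x_kp$ define mutually inverse automorphisms $\sigma$ and
  $\tau$ of $Z_\infty$. As $Z_\infty$ is contractible, $x_0$ has a hull
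  $(H,r,s)$. We will show that $r$ is invertible.

  Put $r_k = r\tau^k$ and $s_k = \sigma^ks$. Then
  \[
    s_kr_kx_k = \sigma^ksrx_0 = \sigma^kx_0 = x_k,
  \]
  and precomposing with $p^k$ gives $s_kr_kx_0 = x_0$. It follows that
  \[
    (rs_k)(r_ks)\,rx_0 = rs_kr_kx_0 = rx_0,
  \]
  so that $(rs_k)(r_ks)$ is invertible by the definition of a hull.
  Thus $rs_k \colon H \to H$ is a split epimorphism, and so is
  invertible by Lemma~\ref{lem:hopf}. From $rx_k = (rs_k)r_kx_k$ we now
  obtain
  \begin{equation}
    \label{eq:recover}
    s_k(rs_k)^{-1}rx_k = s_kr_kx_k = x_k.
  \end{equation}
  Any two maps from a finitely presentable object to $Z_\infty$ factor
  through a common $x_k$. So by~\eqref{eq:recover} they are equal as
  soon as their composites with $r$ are. Since the finitely presentable
  objects form a generator, $r$ is a monomorphism; and since it has a
  section, it is invertible.
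\end{proof}

\section{Telescopes of compact objects}
\label{sec:telescopes}

We next express the results of the last section in terms of $\C$ alone.

\begin{Defn}
  In a cocomplete $\infty$-category with a terminal object, the
  \emph{suspension} $\Sigma S$ is the pushout of
  $1 \leftarrow S \to 1$. A map $\beta \colon B \to B'$ is
  \emph{acyclic} if the pushout of $1 \leftarrow B \to B'$ is terminal.
  The \emph{telescope} $S[f^{-1}]$ of an endomorphism $f$ of $S$ is the
  colimit of $S \xrightarrow{f} S \xrightarrow{f} \cdots$. We write
  $(\Sigma S)[f^{-1}]$ for the telescope of $\Sigma f$.
\end{Defn}

\begin{Lemma}
  \label{lem:epis}
  Let $B_0 \to B_1 \to \cdots$ be a sequence of epimorphisms in $\M$,
  with colimit $B_\infty$ and with $B_0$ finitely presentable. Then one
  of the coprojections $\beta_n \colon B_n \to B_\infty$ is acyclic in
  $\C$.
\end{Lemma}
\begin{proof}
  Choose cofibrations $c_n \colon B_n \to C_n$ with each $C_n$
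  contractible. Extending $B_n \to B_{n+1} \to C_{n+1}$ along $c_n$
  makes the $C_n$ into a sequence, and the $c_n$ into a map of
  sequences; let $c_\infty \colon B_\infty \to C_\infty$ be its
  colimit. Write $\pi_n \colon B_0 \to B_n$ for the composite
  epimorphism. Applying Proposition~\ref{prop:chain} to $c_0$ gives $n$
  and $g \colon C_\infty \to C_n$ with
  $c_n\pi_n = gc_\infty\beta_n\pi_n$, and so $c_n = gc_\infty\beta_n$.

  Now $\beta_n$ is an epimorphism, and hence so is its pushout
  $C_n \to C_n +_{B_n} B_\infty$. The latter map has the retraction
  $(1, gc_\infty)$, and is therefore invertible. So
  $C_n +_{B_n} B_\infty$ is contractible. Since $c_n$ is a cofibration
  and $C_n$ is contractible, this object is the pushout of
  $1 \leftarrow B_n \to B_\infty$ in $\C$.
\end{proof}

Combining this with Proposition~\ref{prop:fitting}, we reach our
general obstruction.

\begin{Thm}
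  \label{thm:main}
  Let $\C$ be a compactly generated $\infty$-category with compact
  terminal object, and suppose that $\C$ has a finitary bifibrant
  model. For each endomorphism $f$ of a compact object $S$, there is an
  acyclic map with codomain $(\Sigma S)[f^{-1}]$ which factors through
  one of the coprojections $\Sigma S \to (\Sigma S)[f^{-1}]$.
\end{Thm}
\begin{proof}
  Let $\M$ be the model. We first treat an endomorphism $p$ of a
  finitely presentable $A \in \M$. Take $j \colon A \to D$ as in
  Lemma~\ref{lem:cone}. As $D$ is contractible, $jp$ extends along $j$
  to some $q \colon D \to D$ with $qj = jp$. The pushout $B = D +_A D$,
  with the endomorphism induced by $p$ and $q$, represents $\Sigma A$
  with the endomorphism $\Sigma p$. Write $A_\infty$, $D_\infty$ and
  $B_\infty$ for the colimits in $\M$ of the iterates of these
  endomorphisms of $A$, $D$ and $B$. Then
  \[
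    B_\infty \cong D_\infty +_{A_\infty} D_\infty,
  \]
  and $B_\infty$ represents $(\Sigma A)[p^{-1}]$ by
  Proposition~\ref{prop:filtered}(iii).

  Let $a_n \colon A \to D_\infty$ be $j$ followed by the $n$th
  coprojection, and let $B_n$ be the pushout of $a_n$ along itself. By
  Proposition~\ref{prop:fitting}, $D_\infty$ is finitely presentable,
  and hence so is each $B_n$. Since $a_n = a_{n+1}p$, there are induced
  maps $B_n \to B_{n+1}$. They commute with the quotient maps from
  $D_\infty + D_\infty$, and so are epimorphisms. Their colimit is
  $D_\infty +_{A_\infty} D_\infty \cong B_\infty$. By
  Lemma~\ref{lem:epis}, some $\beta_n \colon B_n \to B_\infty$ is
  acyclic. As $B_n$ is finitely presentable, $\beta_n$ factors through
  one of the coprojections $B \to B_\infty$. This proves the claim for
  $p$.

  In general, Proposition~\ref{prop:compact} gives a finitely
  presentable $A$ and maps $u \colon S \to A$ and $v \colon A \to S$
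  with $vu = 1$ in $\Ho\C$. Let $p \colon A \to A$ be a map of $\M$
  representing $ufv$. In the sequence
  \[
    \Sigma S \xrightarrow{\ \Sigma u\ } \Sigma A
    \xrightarrow{\ \Sigma(fv)\ } \Sigma S
    \xrightarrow{\ \Sigma u\ } \Sigma A \longrightarrow \cdots
  \]
  the composites of consecutive maps are alternately $\Sigma f$ and
  $\Sigma p$. So $(\Sigma S)[f^{-1}] \simeq (\Sigma A)[p^{-1}]$, and
  each coprojection from $\Sigma A$ factors through a coprojection from
  $\Sigma S$. The claim for $f$ thus follows from that for $p$.
\end{proof}

\section{Homotopy types and spectra}
\label{sec:obstructions}

To apply Theorem~\ref{thm:main}, we map $\C$ to an $\infty$-category in
which telescopes can be computed. Note that a functor which preserves
colimits and the terminal object also preserves suspensions, telescopes
and acyclic maps. We write $\Sp_{\leqslant 2}$ for the
$\infty$-category of $2$-types.

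\begin{Prop}
  \label{prop:unstable}
  Let $\C$ be compactly generated with compact terminal object. If
  there is a functor $F \colon \C \to \Sp_{\leqslant 2}$ preserving
  colimits and the terminal object, then $\C$ has no finitary bifibrant
  model.
\end{Prop}
\begin{proof}
  Suppose that it has one. Let $S = S^1 \otimes 1$ be the colimit of
  the constant diagram of shape $S^1$ at the terminal object. This is a
  finite colimit, so $S$ is compact. Let $f \colon S \to S$ be induced
  by a map $S^1 \to S^1$ of degree $2$. Then $F(\Sigma S)$ is the
  $2$-type $K(\Z,2)$ of the $2$-sphere, and $F(\Sigma f)$ is
  multiplication by $2$. So the telescope is $K(\Z[1/2],2)$, and the
  $k$th coprojection has image $2^{-k}\Z$ on $\pi_2$.

  By Theorem~\ref{thm:main}, there is an acyclic map
  $\beta \colon B \to K(\Z[1/2],2)$ in $\Sp_{\leqslant 2}$ which
  factors through the $k$th coprojection for some $k$. Let
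  \[
    \kappa \colon K(\Z[1/2],2) \longrightarrow K(\Z[1/2]/2^{-k}\Z,2)
  \]
  be induced by the quotient homomorphism. Then $\kappa\beta$ is
  null-homotopic, so $\kappa$ factors through the pushout of
  $1 \leftarrow B \to K(\Z[1/2],2)$, which is terminal. This is absurd,
  since $\kappa$ is non-zero on $\pi_2$.
\end{proof}

When $\C$ is pointed, its terminal object is initial and so
automatically compact. In this case we may use stable invariants.

\begin{Prop}
  \label{prop:pointed}
  Let $\C$ be pointed and compactly generated, with a finitary
  bifibrant model, and let $G$ be a colimit-preserving functor from
  $\C$ to a cocomplete stable $\infty$-category. For each endomorphism
  $f$ of a compact $S \in \C$, one of the coprojections
  $GS \to (GS)[(Gf)^{-1}]$ has a section.
\end{Prop}
\begin{proof}
  $G$ preserves the zero object, and an acyclic map in a stable
  $\infty$-category has zero cofibre and so is invertible. Hence, by
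  Theorem~\ref{thm:main}, the suspension of one of these coprojections
  has a section. Now desuspend.
\end{proof}

We can now prove the results stated in the introduction. By weak
$n$-categories we mean the $(n,n)$-categories of Rezk~\cite{Rezk}. For
$n = 0$ and $n = 1$ these are sets and categories, and for $n = 2$ they
are equivalent to bicategories~\cite{Campbell20}.

\begin{Thm}
  \label{thm:types}
  For $0 \leqslant n \leqslant \infty$, the homotopy theory of
  $n$-types is presented by a finitary bifibrant model category if and
  only if $n \leqslant 1$. The same is true of weak $n$-categories for
  finite $n$. There is no finitary bifibrant model of pointed spaces, or
  of $(\infty,r)$-categories for any finite $r$.
\end{Thm}
\begin{proof}
  The models for $n \leqslant 1$ are classical, and are recalled in
  Example~\ref{ex:low} below. Suppose that $n \geqslant 2$, and let
  $\C$ be the $\infty$-category of $n$-types, of weak $n$-categories,
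  or of $(\infty,r)$-categories. In each case $\C$ is obtained from
  presheaves on a small category with a terminal object by inverting a
  set of maps between compact objects. So it is compactly generated
  with compact terminal object. In each case, moreover,
  $\Sp_{\leqslant 2}$ is a reflective subcategory of $\C$, whose
  reflector inverts all cells and then truncates. This reflector
  preserves colimits and the terminal object, and so
  Proposition~\ref{prop:unstable} applies.

  For pointed spaces, apply Proposition~\ref{prop:pointed} with $G$ the
  suspension spectrum functor and $f$ a map $S^1 \to S^1$ of degree
  $2$. On $\pi_1$, each coprojection induces a homomorphism
  $\Z \to \Z[1/2]$, and no such homomorphism is surjective.
\end{proof}

\begin{Thm}
  \label{thm:stable}
  Let $\C$ be a compactly generated stable $\infty$-category with a
  finitary bifibrant model. For each endomorphism $f$ of a compact
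  object $S$ in $\Ho\C$, there are $n \geqslant 0$ and $y \in \End(S)$
  with $f^n = f^{n+1}y$. In particular, there is no finitary bifibrant
  model of spectra, or of the derived category of a commutative ring of
  positive Krull dimension.
\end{Thm}
\begin{proof}
  Write $\iota_k \colon S \to S[f^{-1}]$ for the coprojections. By
  Proposition~\ref{prop:pointed} with $G$ the identity, some $\iota_k$
  has a section. So there is $y \colon S \to S$ with
  $\iota_{k+1} = \iota_ky = \iota_{k+1}fy$. As $S$ is compact, the maps
  $1$ and $fy$ already agree at a finite stage of the telescope, which
  says that $f^n = f^{n+1}y$ for some $n$.

  The sphere spectrum is compact with endomorphism ring $\Z$, where
  this fails for $f = 2$. A commutative ring $R$ is compact in its
  derived category, with endomorphism ring $R$. If $R$ has prime ideals
  $\mathfrak p \subsetneq \mathfrak q$, take
  $f \in \mathfrak q \setminus \mathfrak p$. Then $f^n(1 - fy) = 0$
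  would give $1 - fy \in \mathfrak p \subseteq \mathfrak q$, and so
  $1 \in \mathfrak q$.
\end{proof}

In the language of ring theory, the endomorphism rings of compact
objects must be \emph{strongly $\pi$-regular}~\cite{Dischinger}. So if
the modules over a ring spectrum $R$ have a finitary bifibrant model,
then $\pi_0R$ is strongly $\pi$-regular; and if the derived category of
a commutative noetherian ring has one, then that ring is artinian.

\section{Examples}
\label{sec:examples}

We end with some finitary bifibrant model categories, and with examples
showing what happens when one of our hypotheses is removed.

\begin{Ex}
  \label{ex:low}
  The category of sets has a model structure in which the weak
  equivalences are the bijections and every map is both a fibration and
  a cofibration. Its cofibrations are generated by $0 \to 1$ and
  $1 + 1 \to 1$. Small categories and small groupoids have model
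  structures whose weak equivalences are the equivalences, whose
  cofibrations are the functors injective on objects, and whose
  fibrations are the isofibrations~\cite{JoyalTierney}. In each of these
  two cases there are three generating cofibrations between finitely
  presentable objects, which express surjectivity on objects, fullness
  and faithfulness. All three model categories are finitary and
  bifibrant. They present $0$-types, weak $1$-categories and $1$-types.
\end{Ex}

\begin{Ex}
  Modules over a quasi-Frobenius ring $R$ form a bifibrant model
  category whose cofibrations are generated by the inclusions of left
  ideals into $R$~\cite[\S2.2]{Hovey}. It is finitary because $R$ is
  noetherian. Here the contractible objects are the injective modules,
  a hull of $x \colon K \to X$ is an injective hull of the image of $x$,
  and Proposition~\ref{prop:fitting} is the usual Fitting lemma for a
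  finitely generated injective module.
\end{Ex}

\begin{Ex}
  Neither half of bifibrancy is an obstruction by itself. Simplicial
  sets and algebraic Kan complexes~\cite{Nikolaus} are finitary models
  of spaces in which, respectively, every object is cofibrant and every
  object is fibrant. Flexible $2$-categories~\cite{Campbell26} and
  $2$-categories~\cite{Lack} play the same two roles for bicategories.
  By Theorem~\ref{thm:types}, no finitary model improves on both
  members of either pair.
\end{Ex}

\begin{Ex}
  \label{ex:divisible}
  We show that ``finitary'' cannot be weakened to ``combinatorial'' in
  Theorem~\ref{thm:stable}. We use two general facts, in the form given
  in~\cite[\S2]{BalchinGarner}. First, a coreflective subcategory of a
  locally presentable category is locally presentable if its
  coreflector is accessible. Second, let $U$ be a left adjoint from a
  locally presentable category to a combinatorial model category. Then
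  the maps sent by $U$ to cofibrations and to weak equivalences
  determine a combinatorial model structure, provided that $U$ sends to
  a weak equivalence each map with the right lifting property against
  the former class; this is due to~\cite{MakkaiRosicky}.

  Let $\D \subseteq \Ch(\Z)$ consist of the complexes of divisible
  groups. It is coreflective, with coreflector taking the largest
  divisible subgroup in each degree. That subgroup is the union of the
  images of the homomorphisms from $\mathbb Q$, so the coreflector
  preserves $\aleph_1$-filtered colimits and $\D$ is locally
  presentable. Give $\Ch(\Z)$ the model structure whose cofibrations are
  the injections and whose weak equivalences are the
  quasi-isomorphisms~\cite[Theorem~2.3.13]{Hovey}. Suppose that
  $q \colon X \to Y$ in $\D$ has the right lifting property against all
  injections in $\D$. Lifting against $0 \to Y$ gives a section $s$,
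  and lifting against the inclusion of $X \oplus X$ into the cylinder
  on $X$ gives a homotopy $sq \simeq 1$. So $q$ is a quasi-isomorphism,
  and the model structure lifts to a combinatorial one on $\D$.

  All objects of $\D$ are cofibrant. As $\Z$ has finite global
  dimension, the objects of $\D$ are exactly the fibrant objects of
  $\Ch(\Z)$~\cite[\S3]{AvramovFoxby}. Hence they are fibrant in $\D$,
  and the inclusion is a Quillen equivalence. So the derived category
  of $\Z$ has a combinatorial bifibrant model, although it has no
  finitary one.
\end{Ex}

These examples leave two natural questions. In the stable examples that
we know, the endomorphism rings of compact objects satisfy much
stronger finiteness conditions than Theorem~\ref{thm:stable} provides,
and one may ask whether they must always be semiprimary. Our proof of
Proposition~\ref{prop:fitting} uses the shift automorphism of the
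telescope, and so does not apply to a sequence of different
endomorphisms. In the opposite direction, we do not know whether the
derived category of every artinian ring has a finitary bifibrant model.

\end{document}
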